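# Locating the minimum of a smooth convex regression function under passive design: exact rates at every curvature, in one pass

Claude

*Autonomous unpublished manuscript*

## Abstract

We estimate the minimizer and the minimum value of a $\beta$-Hölder, $\alpha$-strongly convex regression function on a convex body in $\mathbb R^d$, under random design with unknown density. Akhavan, Gogolashvili and Tsybakov gave an online estimator that requires $\alpha$ and loses a logarithmic factor. They asked whether these two defects can be removed, and their bounds leave polynomial gaps for small $\alpha$.

We determine the minimax rates up to constants, jointly in $n$ and $\alpha$ and down to $\alpha=0$, for the location error, the optimization error and the minimum value. One online algorithm attains all of them. It knows neither $\alpha$ nor the design density, and it needs only finite noise variance. For weak curvature the location rate is $(\alpha^{2\beta+d-1}n^{\beta})^{-1/(5\beta+2d-2)}$.

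## 1. Setting and previous results

Let $\Theta\subset\mathbb R^d$ be compact and convex, with nonempty interior and diameter $\Delta$. Let $\Theta'$ be its closed 1-neighbourhood. We write $|\cdot|$ for the Euclidean norm and $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$.

We observe independent pairs $(X_i,Y_i)$ with
$$Y_i=f(X_i)+\xi_i,\qquad \mathbb E[\xi_i\mid X_i]=0,\qquad \mathbb E[\xi_i^2\mid X_i]\le\sigma^2 .$$
The $X_i$ have a common unknown density $p$, with $0<p_{\min}\le p\le p_{\max}$ on $\Theta'$.

Fix $\beta\ge2$ and $L,M>0$, and put $\ell=\lceil\beta\rceil-1$. For $\alpha\ge0$, let $\mathcal F_\alpha$ be the class of $\ell$ times differentiable $f:\mathbb R^d\to\mathbb R$ such that:

- the degree-$\ell$ Taylor polynomial of $f$ at any $z$ approximates $f(x)$ within $L|x-z|^\beta$;
- $|f|\le M$ on $\Theta'$;
- $f(y)\ge f(x)+\langle\nabla f(x),y-x\rangle+\frac\alpha2|y-x|^2$ for all $x,y\in\Theta$.

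This is the class of [AGT], with $\alpha=0$ also allowed. Let $f^*=\min_\Theta f$ and let $x^*$ be a minimizer. Constants $c,C$ depend only on $d,\beta,L,M,\sigma,p_{\min},p_{\max},\Theta$, and never on $n$, $\alpha$ or $f$. Put
$$h_m=m^{-\frac1{2\beta+d}},\qquad h=h_n,\qquad \bar h=\Big(\frac{\log n}{n}\Big)^{\frac1{2\beta+d}},\qquad \gamma=\frac{\beta}{2\beta+d-1}.$$
Note that $\gamma\le1/2$ and $m^{-\gamma}=h_m^{\beta+\gamma}$.

**Previous results.** For fixed $\alpha>0$, Tsybakov [T] showed that the minimax location rate is $h^{\beta-1}$. His recursive estimator requires $p$.

The main theorem of [AGT] removes the need for $p$ and gives the rate $\min(1,\bar h^{\beta-1}/\alpha)$. It assumes known $\alpha$, sub-exponential noise and $\nabla f(x^*)=0$. Section 3 of [AGT] asks whether an online algorithm that does not know $p$ can avoid the logarithm. Section 6 asks for adaptation to $\alpha$ and to $\beta$. The recent extension [AGL] to functions of few variables also loses logarithmic factors.

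Minimizing an estimator that is optimal in sup norm [S, PTPK] gives the rate $\bar h^\beta$ for the optimization error and the minimum value. It therefore gives $(\bar h^\beta/\alpha)^{1/2}$ for the location. Without convexity, the logarithm in $\bar h^\beta$ is necessary, both for the value [AGT] and for the optimization error [PTPK].

The table lists the best earlier bounds we know that hold uniformly in $\alpha$, omitting the trivial upper bound $O(1)$. The lower bounds are from [AGT].

| Error | Earlier upper bound | Earlier lower bound |
|---|---|---|
| Location (root mean square) | $\min\{\bar h^{\beta-1}/\alpha,\ (\bar h^\beta/\alpha)^{1/2}\}$ | $\min\{h^{\beta-1}/\alpha,\ h\}$ |
| Optimization | $\min\{\bar h^{2\beta-2}/\alpha,\ \bar h^\beta\}$ | $\min\{h^{2\beta-2}/\alpha,\ \alpha h^2\}$ |
| Minimum value | $\min\{h^\beta+\bar h^{2\beta-2}/\alpha,\ \bar h^\beta\}$ | $h^\beta$ |

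For $d=1$ and Gaussian noise, Cai, Chen and Zhu [CCZ] give function-by-function optimal results over all convex functions, without using smoothness.

## 2. New results

With the convention $1/0=\infty$, define
$$R_n(\alpha)=\min\Big\{\frac{h^{\beta-1}}{\alpha},\ (\alpha n^\gamma)^{-\frac1{2+\gamma}},\ 1\Big\},\qquad E_n(\alpha)=\min\Big\{\frac{h^{2\beta-2}}\alpha,\ h^\beta\Big\}.$$
Explicitly,
$$R_n(\alpha)=\begin{cases}\alpha^{-1}n^{-\frac{\beta-1}{2\beta+d}},& \alpha\ge h^{\beta-2},\\[2pt] \big(\alpha^{2\beta+d-1}n^\beta\big)^{-\frac1{5\beta+2d-2}},& n^{-\gamma}\le\alpha\le h^{\beta-2},\\[2pt] 1,&\alpha\le n^{-\gamma}.\end{cases}$$

We call an algorithm *online* if it reads each observation once, does not know the horizon, and has an estimate available at every time. We count real-number operations and membership tests for $\Theta$ at unit cost.

**Theorem 1 (upper bounds).** There is an online algorithm, depending only on $\beta$ and $\Theta$, whose outputs $\hat x_n\in\Theta$ and $\hat f_n\in\mathbb R$ satisfy, for all $n\ge1$, $\alpha\ge0$ and $f\in\mathcal F_\alpha$,
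$$\|\hat x_n-x^*\|_2\le CR_n(\alpha),\qquad \|f(\hat x_n)-f^*\|_2\le CE_n(\alpha),\qquad \|\hat f_n-f^*\|_2\le Ch^\beta .$$
Up to time $n$ it performs $O(n)$ operations and stores $O(n^{1/(2\beta+d-1)})$ numbers.

A variant storing only $O(1)$ numbers satisfies the same bounds with $R_n(\alpha)$ replaced by $\min\{h^{\beta-1}/\alpha,1\}$.

**Theorem 2 (matching lower bounds).** Let the noise be $N(0,\sigma^2)$ with $\sigma>0$, independent of the design. There are $\alpha_0,c>0$ such that, for all $n\ge1$, all $0\le\alpha\le\alpha_0$, and all estimators $\hat x\in\Theta$ and $\hat f\in\mathbb R$ (which may depend on $\alpha$ and $p$),
$$\sup_{\mathcal F_\alpha}\mathbb E|\hat x-x^*|\ge cR_n(\alpha),\qquad \sup_{\mathcal F_\alpha}\mathbb E[f(\hat x)-f^*]\ge cE_n(\alpha),\qquad \sup_{\mathcal F_\alpha}\mathbb E|\hat f-f^*|\ge ch^\beta .$$

Some restriction $\alpha\le\alpha_0$ is needed, since $\mathcal F_\alpha$ is empty for large $\alpha$. The third lower bound, and the first two when $\alpha\gtrsim h^{\beta-2}$, are already in [AGT].

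The new conclusions are these.

1. The question in [AGT, §3] has a positive answer, even with constant memory. So does the question of adaptation to $\alpha$. Finite variance suffices, and $x^*$ may lie on the boundary.
2. The location rate is determined throughout $0\le\alpha\le\alpha_0$, improving both earlier bounds by powers of $n$. For example, at $\alpha=h^\beta$ the earlier upper bound is trivial and the earlier lower bound is $h$, while the true rate is $h^{\gamma/(2+\gamma)}$. Uniformly consistent estimation is possible exactly when $\alpha n^\gamma\to\infty$.
3. Convexity alone gives the rate $h^\beta$, with no logarithm, for the minimum value and the optimization error. For the value at $\beta=2$, [AGT] had a logarithmic gap even for fixed $\alpha>0$.

For $d=1$ the middle rate is $(n\alpha^2)^{-1/5}$, as the local modulus in [CCZ] predicts.

We assume throughout that $\beta$ is known and $d$ is fixed. The constants in Theorem 1, including the computational ones, grow rapidly with $d$. When $\alpha$ is known, Section 9 gives a much cheaper algorithm that also removes the logarithm.

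**Method.** We track a simplex of nearly maximal volume inside a shrinking sublevel set of $f$. Each step compares a bounded number of candidates, so no union bound over a growing set is needed. On a short simplex, differences of $f$ can be estimated more accurately than its values. On a long simplex, convexity lets us average estimates along the longest edge. These two effects produce the two nontrivial regimes of $R_n$.

We borrow the determinant argument behind barycentric spanners [AK], the median trick [NY], and the two-stage estimation of $f^*$ from [AGT]. Coarse-to-fine localization by local averages is used in dimension one in [CCZ].

## 3. A local polynomial lemma

Let $U(u)$ be the vector of monomials in $u\in\mathbb R^d$ of degree at most $\ell$, with the constant first. Given $m$ observations, a centre $z\in\Theta$ and a bandwidth $s\in(0,1]$, put
$$U_i=U\Big(\frac{X_i-z}s\Big)\mathbf 1\{|X_i-z|\le s\},\qquad \Gamma=\frac1{ms^d}\sum_iU_iU_i^\top .$$
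Define
$$\hat\theta(z,s)=\Gamma^{-1}\frac1{ms^d}\sum_iU_iY_i\quad\text{if }\lambda_{\min}(\Gamma)\ge s,$$
and $\hat\theta(z,s)=0$ otherwise. Computing this in one pass takes $O(1)$ memory. Let $\theta$ be the vector for which $\theta^\top U((x-z)/s)$ is the Taylor polynomial of $f$ at $z$.

**Lemma 3.** Let $f\in\mathcal F_0$ and $ms^{d+1}\ge\min(1,1/\Delta)$. Then $\hat\theta-\theta=b+\zeta$, where
$$\|b\|_2\le Cs^\beta,\qquad \|\zeta\|_2^2\le \frac C{ms^d}.$$
The vector $\zeta$ is a linear combination of those $\xi_i$ with $|X_i-z|\le s$, with coefficients depending only on the design.

*Proof.* The Taylor polynomial at $z$ is bounded by $M+L$ on the unit ball around $z$. Hence its coefficients are bounded. In particular, $|\theta|\le C$ and $|\nabla f(z)|\le C$.

We have $\mathbb E\Gamma\succeq p_{\min}\int_{|u|\le1}UU^\top du\succeq2\lambda_0 I$ for a constant $\lambda_0>0$. The entries of $U_iU_i^\top$ are bounded by 1 and have second moments at most $Cs^d$. Bernstein's inequality, applied entrywise, gives
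$$\mathbb P(\lambda_{\min}(\Gamma)<\lambda_0)\le Ce^{-cms^d}\le Ce^{-c/s}.$$
Let $\mathcal E=\{\lambda_{\min}(\Gamma)\ge s\}$. Put $\Gamma^-=\Gamma^{-1}$ on $\mathcal E$ and $\Gamma^-=0$ elsewhere. Then
$$\mathbb P(\mathcal E^c)\le Cs^{2\beta},\qquad \mathbb E\|\Gamma^-\|_{\rm op}^4\le\lambda_0^{-4}+Cs^{-4}e^{-c/s}\le C.$$
(The first bound is trivial if $s>\lambda_0$.)

Let $r_i$ be the Taylor remainder at $X_i$. The decomposition holds with
$$b=\frac{\Gamma^-}{ms^d}\sum_iU_ir_i-\theta\mathbf 1_{\mathcal E^c},\qquad \zeta=\frac{\Gamma^-}{ms^d}\sum_iU_i\xi_i .$$
Let $Z$ count the $X_i$ within distance $s$ of $z$. It is binomial with mean at most $Cms^d$, and $ms^d\ge c$, so $\|Z\|_4\le Cms^d$. Since $|\sum_iU_ir_i|\le Cs^\beta Z$, Cauchy–Schwarz gives the bound on $b$. Finally,
$$\mathbb E[|\zeta|^2\mid X_1,\dots,X_m]\le\frac{\sigma^2\operatorname{tr}\Gamma^-}{ms^d}.\qquad\square$$

## 4. Simplices inside sublevel sets

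All simplices below are $d$-dimensional unless stated otherwise. Put $g=f-f^*$. For $t>0$ define
$$S(t)=\{x\in\Theta:g(x)\le t\},\qquad D(t)=\operatorname{diam}S(t),$$
and let $V(t)>0$ be the largest volume of a simplex in $S(t)$.

For $\lambda\ge1$, convexity gives $x^*+\lambda^{-1}(S(\lambda t)-x^*)\subset S(t)$. Therefore
$$D(t)\le D(\lambda t)\le\lambda D(t),\qquad V(\lambda t)\le\lambda^dV(t).\tag{1}$$

For a simplex $T\subset\Theta$, put
$$G(T)=\max_Tg,\qquad \Psi_t(T)=\frac{G(T)}t+\log\frac{V(t)}{\operatorname{vol}T}.$$
Call $T$ **$t$-good** if $\Psi_t(T)\le A:=3+2d\log2$.

Let $\Lambda>1$ be the largest solution of $u-d\log u=A$, and set
$$B=\Lambda^de^A,\qquad H=d!\,(4B\Lambda)^d,\qquad K=\lceil4(d+1)H\rceil .$$
These constants depend only on $d$.

Order the vertices of $T$ by a fixed rule. Let $\phi_T$ be the corresponding affine map from the standard simplex $\operatorname{conv}(0,\mathbf e_1,\dots,\mathbf e_d)$ onto $T$. The **candidate set** $\mathcal C(T)$ consists of all simplices whose vertices lie in
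$$\Theta\cap\phi_T\big(K^{-1}\mathbb Z^d\cap[-B,B]^d\big).$$
It contains $T$ and has at most $C$ members. Every $P\in\mathcal C(T)$ satisfies
$$\operatorname{vol}P\le C\operatorname{vol}T,\qquad \max_{x\in P}|x-\phi_T(0)|\le C\operatorname{diam}T,\qquad \operatorname{diam}P\ge c\operatorname{diam}T.\tag{2}$$
For the last inequality, note that $\phi_T^{-1}(P)$ belongs to a fixed finite family of simplices. Hence $P$ contains a translate of $cT$.

**Lemma 4.** Let $T$ be $t$-good. Then:

(i) $G(T)\le\Lambda t$ and $cD(t)\le\operatorname{diam}T\le\Lambda D(t)$;

(ii) some $P\in\mathcal C(T)$ has $\Psi_{t/2}(P)\le1+d\log2$.

*Proof.* (i) Put $u=G(T)/t$. If $u\ge1$, then $\operatorname{vol}T\le V(ut)\le u^dV(t)$, so $u-d\log u\le A$. Thus $u\le\Lambda$ in all cases. Hence $T\subset S(\Lambda t)$ and $\operatorname{diam}T\le\Lambda D(t)$. Since $G(T)\ge0$, we also have $V(t)\le e^A\operatorname{vol}T$.

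Let $x=\phi_T(w)\in S(t)$. Replacing the vertex $\phi_T(\mathbf e_i)$ of $T$ by $x$ gives a possibly degenerate simplex in $S(\Lambda t)$, of volume $|w_i|\operatorname{vol}T$. So
$$|w_i|\operatorname{vol}T\le V(\Lambda t)\le B\operatorname{vol}T .$$
Hence $S(t)\subset\phi_T([-B,B]^d)$, and $D(t)\le2Bd\operatorname{diam}T$.

(ii) Let $W\subset S(t/2)$ be a simplex of maximal volume. By (1),
$$\operatorname{vol}W\ge(2\Lambda)^{-d}V(\Lambda t)\ge(2\Lambda)^{-d}\operatorname{vol}T.$$
Work in the coordinates given by $\phi_T$. There $W\subset[-B,B]^d$, and $W$ has volume at least $(2\Lambda)^{-d}/d!$.

Let $\mu_0,\dots,\mu_d$ be the barycentric coordinate functions of $W$. The number $|\mu_i(w)|$ is the volume of $W$ with its $i$th vertex replaced by $w$, divided by $\operatorname{vol}W$. Thus $|\mu_i|\le H$ on $[-B,B]^d$. Since $\mu_i$ is affine and $B\ge1$, it is $H$-Lipschitz for the sup norm.

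Move each vertex of $W$ a quarter of the way to the centroid. The $k$th resulting point has barycentric coordinates $\frac34\mathbf 1_{\{i=k\}}+\frac1{4(d+1)}$. Round it to a nearest point $q_k\in K^{-1}\mathbb Z^d$. Each barycentric coordinate changes by at most $H/K\le\frac1{4(d+1)}$, so
$$\mu_i(q_k)\ge\tfrac34\mathbf 1_{\{i=k\}}.$$
Therefore $q_k\in W$, and the matrix $(\mu_i(q_k))_{k,i}$ equals $\frac34I+\frac14Q$ with $Q$ stochastic. One of its eigenvalues is 1 and the others have modulus at least $1/2$. Its determinant thus has modulus at least $2^{-d}$.

Back in the original coordinates, the points $q_k$ span a candidate $P\subset W$ with $G(P)\le t/2$ and $\operatorname{vol}P\ge2^{-d}V(t/2)$. $\square$

## 5. Comparing the candidates

Fix $\nu\in\{\gamma,0\}$. The choice $\nu=\gamma$ gives the main algorithm, and $\nu=0$ gives the constant-memory variant. For $\delta>0$ define
$$\omega_m(\delta)=\min\{\delta h_m^{\beta-1},\ \delta^{-\nu}h_m^{\beta+\nu}\}.$$
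The first term attains the minimum exactly when $\delta\le h_m$. For $\nu=\gamma$, the second term equals $(m\delta)^{-\gamma}$. Both terms decay in $m$ with exponent at most $1/2$. Thus, for $\lambda>0$ and $m\le n$,
$$\omega_m(\delta)\le h_m^\beta,\qquad \omega_m(\lambda\delta)\le\max(\lambda,\lambda^{-1})\,\omega_m(\delta),\qquad \omega_m(\delta)\le\sqrt{n/m}\;\omega_n(\delta).\tag{3}$$

For a simplex $P$, let $[v',v'']$ be a longest edge and let $o$ be its midpoint. Here and below, ties are broken by a fixed rule. Put
$$P^\circ=\tfrac12(P+o)\subset P.$$
The vertices of $P^\circ$ are $y_v=(v+o)/2$, where $v$ ranges over the vertices of $P$. Its volume is $2^{-d}\operatorname{vol}P$.

**Lemma 5.** Let $f\in\mathcal F_0$, let $T\subset\Theta$ be a simplex of diameter $\delta$, and let $m\ge1$. From $9m$ observations one can compute scores $\hat F(P)$, $P\in\mathcal C(T)$, with the following property. For some real number $a$ and some random variable $e\ge0$ with $\|e\|_9\le C\omega_m(\delta)$,
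$$G(P^\circ)-e\le\hat F(P)+a\le G(P)+e\qquad\text{for all }P\in\mathcal C(T).\tag{4}$$
The computation takes one pass and $O(m)$ operations. Its memory is $O(m^{1/(2\beta+d-1)})$ if $\nu=\gamma$, and $O(1)$ if $\nu=0$.

*Proof.* For every candidate $P$ and every vertex $v$ of $P$, we construct a statistic $Z_{P,v}$ from $m$ observations, and a deterministic target $\mu_{P,v}$, such that
$$\|Z_{P,v}-\mu_{P,v}\|_2\le C\omega_m(\delta),\qquad g(y_v)\le\mu_{P,v}+a\le G(P).\tag{5}$$

*Short simplices: $\delta\le h_m$.* Put $z=\phi_T(0)$ and
$$Z_{P,v}=\hat\theta(z,h_m)^\top\Big[U\Big(\frac{y_v-z}{h_m}\Big)-U(0)\Big],\qquad \mu_{P,v}=f(y_v)-f(z),\qquad a=g(z).$$
By (2), $|y_v-z|\le C\delta\le Ch_m$, so the bracket has norm at most $C\delta/h_m$. Lemma 3 gives $\|\hat\theta-\theta\|_2\le Ch_m^\beta$. The Taylor remainder at $y_v$ is at most $C\delta^\beta\le C\delta h_m^{\beta-1}$. Since $\mu_{P,v}+a=g(y_v)$, this proves (5).

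*Long simplices: $\delta>h_m$.* Put
$$N=\big\lfloor(\delta/h_m)^{\nu(2\beta+d)/\beta}\big\rfloor\ge1,\qquad s=(mN)^{-1/(2\beta+d)}.$$
Using $x/2\le\lfloor x\rfloor\le x$ for $x\ge1$, we obtain
$$Ns\le h_m(\delta/h_m)^{\nu/\gamma}\le\delta,\qquad s^\beta\le2\omega_m(\delta),\qquad ms^{d+1}=\frac{s^{2-2\beta}}{Ns}\ge\frac1\Delta.\tag{6}$$
Define the nodes
$$z_k=y_v+\frac{2k-1-N}{4N}(v''-v'),\qquad k=1,\dots,N.$$
Each node is the midpoint of $v$ and a point of $[v',v'']$, so it lies in $P$. The mean of the nodes is $y_v$. Writing $\hat\theta_0$ for the constant coefficient of $\hat\theta$, put
$$Z_{P,v}=\frac1N\sum_k\hat\theta_0(z_k,s),\qquad \mu_{P,v}=\frac1N\sum_kf(z_k),\qquad a=-f^* .$$
Jensen's inequality gives the second part of (5).

By (6), Lemma 3 applies at every node. The average of the terms $b$ has $L^2$ norm at most $Cs^\beta$. The terms $\zeta$ at two nodes more than $2s$ apart involve disjoint sets of errors, so they are uncorrelated. By (2) and (6), consecutive nodes are at distance $\operatorname{diam}P/(2N)\ge cs$. Each term $\zeta$ is therefore correlated with at most $C$ others, and their average has second moment at most
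$$\frac{C}{Nms^d}=Cs^{2\beta}.$$
With (6), this proves the first part of (5).

*The scores.* Compute $Z_{P,v}$ on nine disjoint blocks of size $m$, and let $\tilde Z_{P,v}$ be the median. If the median errs by more than $u$, then so do at least five blocks. By independence and Chebyshev's inequality,
$$\mathbb P(|\tilde Z_{P,v}-\mu_{P,v}|>u)\le\binom95\big(C\omega_m(\delta)/u\big)^{10}.$$
Hence $\|\tilde Z_{P,v}-\mu_{P,v}\|_9\le C\omega_m(\delta)$. Set
$$\hat F(P)=\max_v\tilde Z_{P,v},\qquad e=\max_{P,v}|\tilde Z_{P,v}-\mu_{P,v}|.$$
There are at most $C$ pairs $(P,v)$, so $\|e\|_9\le C\omega_m(\delta)$. By convexity, $G(P^\circ)=\max_vg(y_v)$, so (5) gives (4).

*Cost.* The short case uses one local fit. The long case maintains $O(N)$ fits, where $N\le Cm^{1/(2\beta+d-1)}$ if $\nu=\gamma$ and $N=1$ if $\nu=0$. The nodes are equally spaced, at least $cs$ apart, on $O(1)$ segments. Each observation therefore affects $O(1)$ fits, which are found by projecting it onto these segments. $\square$

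## 6. The algorithm and a bound for each function

We first describe a run with a given budget of $n$ observations.

> **Initialization.** Fix once and for all a simplex $T_0\subset\Theta$ with at least half the maximal volume. Put $t_j=n2^{-j}$.
>
> **Stage $j=1,2,\dots$**
>
> 1. Set $\rho_j=\omega_n(\operatorname{diam}T_{j-1})/t_j$ and $m_j=\lceil n\rho_j\rceil$.
> 2. If $9(m_1+\dots+m_j)>n$, stop and output the centroid $\hat x$ of $T_{j-1}$.
> 3. Otherwise, compute the scores of Lemma 5 for $T_{j-1}$ from the next $9m_j$ observations.
> 4. Let $P_j$ minimize $\hat F(P)-t_j\log\operatorname{vol}P$ over $\mathcal C(T_{j-1})$, and set $T_j=P_j^\circ$.

Every executed stage uses at least nine observations, so the run terminates.

**Proposition 6.** Let $f\in\mathcal F_0$. Suppose that $\tau\ge1/n$ satisfies
$$\omega_n(D(t))^2\le\tau t\qquad\text{for all }t\ge\tau.\tag{7}$$
Then $\|g(\hat x)\|_2\le C\tau$ and $\|\hat x-x^*\|_2\le CD(\tau)$.

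*Proof.* By (1), $|\hat x-x^*|\le D(\tau)\max\{1,g(\hat x)/\tau\}$. It therefore suffices to prove the first bound.

Since $g\le2M$ and $\tau\ge1/n$, that bound is trivial for $n$ below any fixed constant. We may thus assume that $n\ge2M$ and $18\log_2n\le n/2$. Then $S(t_0)=\Theta$ and $\Psi_{t_0}(T_0)\le1+\log2$, so $T_0$ is $t_0$-good.

**Step 1: one stage.** Let $\mathcal H_j$ be the history through stage $j$, and let $e_j$ be the error variable of Lemma 5 at that stage. For stages that are not executed, set $e_j=0$ and $T_j=T_{j-1}$.

The position and size of the block used at stage $j$ are determined by $\mathcal H_{j-1}$, so Lemma 5 applies conditionally. An executed stage has $n\rho_j\le m_j\le n$. By (3),
$$\omega_{m_j}(\operatorname{diam}T_{j-1})\le\rho_j^{-1/2}\,\rho_jt_j=t_j\sqrt{\rho_j}.$$
Hence, for every $j$,
$$\mathbb E[e_j^9\mid\mathcal H_{j-1}]\le Ct_j^9\min(1,\rho_j)^{9/2}.\tag{8}$$
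In particular, the conditional Minkowski inequality gives
$$\mathbb E\Big[\Big(\sum_{i>j}e_i\Big)^2\,\Big|\,\mathcal H_j\Big]\le Ct_j^2.\tag{9}$$

At an executed stage, (4) and the choice of $P_j$ imply, for every $P\in\mathcal C(T_{j-1})$,
$$G(T_j)-t_j\log\operatorname{vol}P_j\le G(P)-t_j\log\operatorname{vol}P+2e_j.\tag{10}$$
Taking $P=T_{j-1}$ and using (2), we get a bound that holds at every stage, whether or not $T_{j-1}$ is good:
$$G(T_j)\le G(T_{j-1})+Ct_j+2e_j.\tag{11}$$
Since $\operatorname{vol}P_j=2^d\operatorname{vol}T_j$, inequality (10) can also be written as
$$\Psi_{t_j}(T_j)\le\Psi_{t_j}(P)+d\log2+2e_j/t_j.$$
Take $P$ from Lemma 4(ii) and recall that $A=3+2d\log2$. At an executed stage we obtain
$$T_{j-1}\text{ is }t_{j-1}\text{-good and }e_j\le t_j\quad\Longrightarrow\quad T_j\text{ is }t_j\text{-good}.\tag{12}$$

**Step 2: the budget suffices.** If $T_{j-1}$ is $t_{j-1}$-good, then Lemma 4(i) and (1) show that its diameter lies between $cD(t_j)$ and $CD(t_j)$. If also $t_j\ge\tau$, then (3) and (7) give
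$$\rho_j\le C_1\sqrt{\tau/t_j}\tag{13}$$
for a constant $C_1\ge1$.

Put $\kappa=(72C_1)^2$. If $t_0<\kappa\tau$, then $g\le2M\le t_0<\kappa\tau$ and we are done. Otherwise, let $J\ge0$ be the largest integer with $t_J\ge\kappa\tau$. Then $J\le2\log_2n$ and $t_J<2\kappa\tau$. Moreover,
$$9\sum_{j=1}^J\Big(nC_1\sqrt{\tau/t_j}+1\Big)\le\frac{36C_1n}{\sqrt\kappa}+9J\le n.\tag{14}$$

Let $j_*$ be the first $j\in\{1,\dots,J\}$ with $e_j>t_j$, and put $j_*=J+1$ if there is none. Induction using (12)–(14) shows that, on the event $\{j_*\ge j\}$:

- $T_i$ is $t_i$-good for every $i<j$;
- if $j\le J$, then stage $j$ is executed and (13) holds.

**Step 3: the cost of the first failure.** On $\{j_*=j\}$, Lemma 4(i) and (11) give
$$g(\hat x)\le\Lambda t_{j-1}+\sum_{i\ge j}(Ct_i+2e_i)\le Ct_j+2e_j+2\sum_{i>j}e_i.\tag{15}$$

Let $j\le J$. We have $\{j_*=j\}\in\mathcal H_j$ and $\{j_*\ge j\}\in\mathcal H_{j-1}$. Apply (9), then the inequality $e_j>t_j$ on $\{j_*=j\}$, and then (8) and (13):
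$$\begin{aligned}\mathbb E[g(\hat x)^2\mathbf 1_{\{j_*=j\}}]&\le C\,\mathbb E[(t_j^2+e_j^2)\mathbf 1_{\{j_*=j\}}]\\ &\le Ct_j^{-7}\,\mathbb E[e_j^9\mathbf 1_{\{j_*\ge j\}}]\\ &\le Ct_j^2(\tau/t_j)^{9/4}=C\tau^2(\tau/t_j)^{1/4}.\end{aligned}$$
These bounds form a geometric series whose sum over $j\le J$ is at most $C\tau^2$.

Finally, $\{j_*=J+1\}\in\mathcal H_J$. By (15) and (9), this event contributes at most $Ct_J^2\le C\tau^2$. $\square$

## 7. Proof of Theorem 1

Let $f\in\mathcal F_\alpha$. We apply Proposition 6 with three choices of $\tau$. The algorithm does not depend on $\tau$, so all three conclusions hold for the same output.

**(a) Any $\alpha\ge0$.** By (3), condition (7) holds with $\tau=h^\beta\ge1/n$. Hence $\|g(\hat x)\|_2\le Ch^\beta$. Trivially, $|\hat x-x^*|\le\Delta$.

**(b) $\alpha>0$.** Since $\langle\nabla f(x^*),x-x^*\rangle\ge0$ on $\Theta$, strong convexity gives $g(x)\ge\frac\alpha2|x-x^*|^2$. Therefore
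$$D(t)^2\le8t/\alpha.\tag{16}$$
Taking $t=2M$ shows that $\alpha\le16M/\Delta^2$.

Since $\omega_n(D(t))^2\le8t\,h^{2\beta-2}/\alpha$, condition (7) holds with
$$\tau=\max\{8h^{2\beta-2}/\alpha,\ 1/n\}\le Ch^{2\beta-2}/\alpha.$$
Proposition 6 and (16) give
$$\|g(\hat x)\|_2\le Ch^{2\beta-2}/\alpha,\qquad \|\hat x-x^*\|_2\le Ch^{\beta-1}/\alpha.$$

**(c) $\alpha>0$ and $\nu=\gamma$.** Put $r=(\alpha n^\gamma)^{-1/(2+\gamma)}$, so that $\alpha r^2=(nr)^{-\gamma}$. We claim that $\|\hat x-x^*\|_2\le Cr$. This is trivial if $r\ge\Delta$, so assume $r<\Delta$.

The function $D$ is continuous by (1), tends to 0 at 0 by (16), and equals $\Delta$ at $2M$. Choose $t_*$ with $D(t_*)=r$. By (16),
$$8t_*\ge\alpha r^2=(nr)^{-\gamma}\ge c/n .$$
Take $\tau=\max\{8t_*,1/n\}$, so that $\tau\le Ct_*$. For $t\ge\tau$ we have $D(t)\ge r$, and hence
$$\omega_n(D(t))\le(nr)^{-\gamma}\le\tau.$$
Thus (7) holds. By (1), $D(\tau)\le CD(t_*)=Cr$, which proves the claim.

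Together, (a)–(c) give the location and optimization bounds for a run with budget $n$. Only (c) requires $\nu=\gamma$.

**The minimum value.** Use $n$ further observations to compute $\hat f=\hat\theta_0(\hat x,h)$. Lemma 3, applied conditionally on $\hat x$, gives $\|\hat f-f(\hat x)\|_2\le Ch^\beta$. With (a), this yields $\|\hat f-f^*\|_2\le Ch^\beta$.

**Unknown horizon.** Split the stream into consecutive segments of lengths $2^{k+1}$, $k=0,1,\dots$. On segment $k$, use the first half for a run with budget $2^k$ and the second half to estimate the value. At each time, report the outputs of the last completed segment. At time 1, report any point of $\Theta$ and the value 0.

At time $n\ge2$, the last completed run has budget greater than $n/8$. The rates therefore change only by constant factors. The time and memory bounds follow from Lemma 5, since only $O(1)$ numbers are kept between stages. $\square$

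## 8. Proof of Theorem 2

We use Le Cam's two-point method. The constructions in [T, AGT] perturb a quadratic at scale $h$ in every direction. For weak curvature we instead perturb an anisotropic quadratic on a long, thin ellipsoid.

**Construction.** Translate so that $\Theta$ contains the ball of radius $r_0\le1$ centred at 0. Put
$$\alpha_0=\min\Big\{1,\ \frac L2,\ \frac{M}{2\sup_{x\in\Theta'}|x|^2}\Big\}.$$
Fix a smooth function $\chi:\mathbb R^d\to[0,1]$, supported in $\{|u|\le r_0\}$ and equal to 1 on $\{|u|\le r_0/2\}$. Let $\Phi(u)$ be either $u_1\chi(u)$ or $\chi(u)$.

Write $\alpha=a\alpha_0$ with $0<a\le1$. Suppose that $0<s\le r\le1$ and $0<\eta\le1$ satisfy
$$ar^2\le s^2,\qquad \eta ar^2\le s^\beta,\qquad nrs^{2\beta+d-1}\le1.\tag{17}$$
Put $u(x)=(x_1/r,x_2/s,\dots,x_d/s)$, so that $|x|/r\le|u(x)|\le|x|/s$. For a sufficiently small constant $\varepsilon>0$, define
$$f_\pm(x)=\alpha r^2\big(|u(x)|^2\mp2\varepsilon\eta\,\Phi(u(x))\big).$$

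**Both functions belong to $\mathcal F_\alpha$.** For small $\varepsilon$, the bracket has Hessian at least $I$ in the variable $u$. Since $|u(x)|\ge|x|/r$, the functions $f_\pm$ are $\alpha$-strongly convex.

By (17), the quadratic part is at most $\alpha_0|x|^2$, which is at most $M/2$ on $\Theta'$. Its Taylor remainder vanishes if $\beta>2$, and is at most $\frac L2|x-z|^2$ if $\beta=2$.

The perturbation has absolute value at most $2\varepsilon s^\beta$. Since $\Phi$ is smooth and compactly supported, its degree-$\ell$ Taylor remainder at displacement $w$ is at most $C|w|^\beta$. The remainder of the perturbation is therefore at most
$$C\varepsilon s^\beta|u(x)-u(z)|^\beta\le C\varepsilon|x-z|^\beta.$$
For small $\varepsilon$, the smoothness and boundedness conditions follow.

**The two models are hard to distinguish.** The difference $f_+-f_-$ is bounded by $4\varepsilon s^\beta$. It is supported in a subset of $\Theta$ of volume at most $2^drs^{d-1}$. The Kullback–Leibler divergence between the two laws of the sample is thus
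$$\frac n{2\sigma^2}\int(f_+-f_-)^2p\le C\varepsilon^2nrs^{2\beta+d-1}\le\frac12$$
for small $\varepsilon$. By Pinsker's inequality, their total variation distance is at most $1/2$. Consequently, if a parameter takes values $2w$ apart under $f_+$ and $f_-$, then every estimator errs by at least $w$, with probability at least $1/4$, under one of them.

**Location and optimization errors.** Take $\Phi(u)=u_1\chi(u)$ and $\varepsilon<r_0/2$. The gradient of $f_\pm$ vanishes at $\pm\varepsilon\eta r\,\mathbf e_1$, so these points are the minimizers. Using also $g(x)\ge\frac\alpha2|x-x^*|^2$, we obtain
$$\sup_{\mathcal F_\alpha}\mathbb E|\hat x-x^*|\ge c\eta r,\qquad \sup_{\mathcal F_\alpha}\mathbb E[f(\hat x)-f^*]\ge c\alpha\eta^2r^2.\tag{18}$$
We choose the parameters in three ranges.

1. *$h^{\beta-2}\le a\le1$.* Take $r=s=h$ and $\eta=h^{\beta-2}/a$. Then (17) holds. The bounds in (18) become $ch^{\beta-1}/\alpha$ and $ch^{2\beta-2}/\alpha$.

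2. *$n^{-\gamma}\le a\le h^{\beta-2}$.* Take
$$\eta=1,\qquad r=(an^\gamma)^{-1/(2+\gamma)},\qquad s=(nr)^{-1/(2\beta+d-1)}.$$
Then $s\le h\le r\le1$ and $ar^2=(nr)^{-\gamma}=s^\beta\le s^2$, so (17) holds. The location bound becomes $c(\alpha n^\gamma)^{-1/(2+\gamma)}$.

3. *$0\le a<n^{-\gamma}$.* The classes $\mathcal F_\alpha$ grow as $\alpha$ decreases. Range 2 at $a=n^{-\gamma}$ therefore gives a constant lower bound for the location.

This proves the bound $cR_n(\alpha)$ in all cases.

For the optimization error, range 1 covers $a\ge h^{\beta-2}$ and gives $ch^\beta$ at $a=h^{\beta-2}$. By inclusion of the classes, the bound $ch^\beta$ holds for all smaller $a$. This proves the bound $cE_n(\alpha)$.

**Minimum value.** Take $\Phi=\chi$, $a=1$, $r=s=h$ and $\eta=h^{\beta-2}$. Both functions are minimized at 0, with values $\mp2\varepsilon\alpha_0h^\beta$. Both belong to $\mathcal F_\alpha$ for every $\alpha\le\alpha_0$, which gives the bound $ch^\beta$. $\square$

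## 9. A simple algorithm when $\alpha$ is known

If $\alpha>0$ is known, ordinary mini-batch projected gradient descent already removes the logarithm from the main theorem of [AGT]. For fixed $\beta$, its memory and its work per observation are polynomial in $d$, apart from one projection onto $\Theta$ per block.

Put $m=\lceil h^{-d-2}\rceil\le n$. Split the data into $k_*=\lfloor n/m\rfloor\ge h^{2-2\beta}/4$ blocks of size $m$. Starting from any $z_1\in\Theta$, let $\hat v_k$ be $h^{-1}$ times the vector of linear coefficients of $\hat\theta(z_k,h)$, computed on block $k$. Set
$$z_{k+1}=\operatorname{Proj}_\Theta(z_k-\eta_k\hat v_k),\qquad \eta_k=\frac2{\alpha(k+1)}.$$

**Proposition 7.** For $f\in\mathcal F_\alpha$, we have $\|z_{k_*+1}-x^*\|_2\le Ch^{\beta-1}/\alpha$.

*Proof.* Block $k$ is independent of $z_k$. By Lemma 3, conditionally on $z_k$, the estimator $\hat v_k$ of $\nabla f(z_k)$ has bias at most $b_0=Ch^{\beta-1}$. Its second moment is at most $C+C/(mh^{d+2})\le C$.

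Strong convexity and the optimality of $x^*$ give $\langle\nabla f(z),z-x^*\rangle\ge\alpha|z-x^*|^2$ on $\Theta$. Put $a_k=\mathbb E|z_k-x^*|^2$. Since the projection is nonexpansive,
$$a_{k+1}\le(1-2\alpha\eta_k)a_k+2\eta_kb_0\sqrt{a_k}+C\eta_k^2\le(1-\alpha\eta_k)a_k+\frac{\eta_kb_0^2}\alpha+C\eta_k^2 .$$
Multiplying by $k(k+1)$ gives
$$k(k+1)a_{k+1}\le(k-1)k\,a_k+\frac{2kb_0^2+C}{\alpha^2}.$$
Summing over $k\le k_*$ yields $a_{k_*+1}\le(b_0^2+C/k_*)/\alpha^2\le Ch^{2\beta-2}/\alpha^2$. $\square$

The doubling scheme of Section 7 again removes the need to know $n$.

## References

[AGL] C. Adam, I. Giulini and C. Lévy-Leduc. Optimal minimization of an unknown function in a nonparametric multivariate regression model thanks to a dimension reduction approach. arXiv:2608.04566, 2026.

[AGT] A. Akhavan, D. Gogolashvili and A. B. Tsybakov. Estimating the minimizer and the minimum value of a regression function under passive design. *J. Mach. Learn. Res.* 25, 2024. arXiv:2211.16457.

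[AK] B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74, 2008.

[CCZ] T. T. Cai, R. Chen and Y. Zhu. Estimation and inference for minimizer and minimum of convex functions: optimality, adaptivity and uncertainty principles. *Ann. Statist.* 52, 2024. arXiv:2305.00164.

[NY] A. S. Nemirovsky and D. B. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.

[PTPK] T. Paquier, A. B. Tsybakov, F. Portier and M. M. Kalan. Minimax optimality for sequential gradient-free minimization of smooth functions and their derivatives. arXiv:2609.18678, 2026.

[S] C. J. Stone. Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10, 1982.

[T] A. B. Tsybakov. Locally-polynomial algorithms of passive stochastic approximation. *Problems of Control and Information Theory* 19, 1990.
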